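\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vw}{\boldsymbol{\omega}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\ve}{\boldsymbol{\epsilon}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\vL}{\boldsymbol{L}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\bgd}{AdS$_3\times$S$^3\times$S$^3\times$S$^1$}
\newcommand{\tor}{AdS$_3\times$S$^3\times$T$^4$}

\title{Spectral flow and the exact BPS couplings of \bgd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tree-level three-point functions of BPS short strings in \bgd\ with pure NS-NS flux, exactly in $\alpha'$ and for arbitrary spectral flow in each of the three WZW factors. The result is a closed formula with no adjustable constants, which reduces to the known \tor\ chiral ring when one sphere decompactifies. We obtain it by factorizing flowed correlators, including the picture-changed ones, into level-one blocks. Unlike their T$^4$ counterparts, the couplings receive $\alpha'$ corrections, starting at order $\zeta(3)\alpha'^3$, and are not determined by the levels of the spacetime superconformal algebra. They obey a parity rule on the spectral flow charges. They are finite for coprime five-brane charges, but can have poles otherwise.
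\end{abstract}

\section{Introduction}

String theory on AdS$_3$ with pure NS-NS flux can be solved on the worldsheet at finite $\alpha'$, and its sharpest holographic tests involve BPS operators. For \tor, small $\mathcal N=4$ symmetry protects their three-point functions \cite{deBoer,Baggio}, which can therefore be compared with those of the symmetric orbifold \cite{Jevicki,LM}. The backgrounds \bgd\ \cite{EFGT} have large $\mathcal N=4$ symmetry and two five-brane charges $k_\pm$, and they contain the T$^4$ geometry as a limit. Their dual CFT is much less well understood \cite{GMMS,EGL,Witten}.

For T$^4$, the worldsheet three-point functions of unflowed chiral primaries were found in \cite{DP,GK,PS}. Spectrally flowed operators were included in special cases in \cite{GPR,CN,IKT22}, and in general by Iguri, Kovensky and Toro \cite{IKT}, using the bosonic correlators of \cite{DE,IK,BIK}. Later work has moved on to four and more points \cite{Four,MRS,Pencils}; see \cite{Lectures} for a review. For the large $\mathcal N=4$ backgrounds, the BPS spectrum is known \cite{EGGL,BOSST,EGL}, and the one-loop partition function \cite{MR} and the tensionless point \cite{EG,GS} have been studied. We are not aware of any worldsheet computation of BPS three-point functions away from that point.

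In this paper we compute them, for all $k_\pm\geq2$ other than $k_+=k_-=2$. Our main result is Eq.~\eqref{main}, together with the selection rules stated above it. It extends the structure constants of \cite{IKT} to a two-parameter family of backgrounds, and returns all of them as $k_-\to\infty$. The T$^4$ computation ends in a cancellation between AdS$_3$ and S$^3$, which share their level and their spectral flow. Here there are three levels, and each operator carries three spectral flow charges, so no such cancellation is available. We instead evaluate each supersymmetric WZW factor separately and in closed form. The overall normalization is fixed by a spacetime Ward identity, without input from a candidate dual.

The formula has several features with no T$^4$ analogue. BPS couplings depend on $\alpha'$, and they distinguish backgrounds that were proposed in \cite{EGL} to lie on the same moduli space. They also depend on the parities of the three total spectral flows, and for some values of $k_\pm$ they diverge.

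We take as input the BPS spectrum of \cite{EGL}, the unflowed structure constants of \cite{ZF,Teschner}, and the flowed SL(2,$\R$) three-point functions of \cite{DE,BIK}. We work at leading order in the string coupling, and determine structure constants up to phases.

The paper is organized as follows. Section \ref{sec:review} sets up the worldsheet theory and its BPS vertex operators. Section \ref{sec:primary} gives the flowed bosonic and fermionic correlators. In Section \ref{sec:bps} we derive the selection rules and structure constants, and then study their T$^4$ limit, $\alpha'$ expansion and poles. Section \ref{sec:discussion} lists some open questions. Special functions and an elementary identity are collected in Appendix \ref{app}.

\section{Brief review of superstrings in \bgd}
\label{sec:review}

\subsection{Basic definitions}

The worldsheet theory contains $\mathcal N=1$ WZW models for SL(2,$\R$) and two copies of SU(2), at levels $k_0\equiv k$, $k_+$ and $k_-$, together with a free boson $Y$ and a free fermion $\lambda$. Criticality requires
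\begin{equation}
\frac1k=\frac1{k_+}+\frac1{k_-}\,. \label{crit}
\end{equation}
Our assumption on $k_\pm$ amounts to $k>1$. With $Q_1$ fundamental strings, the spacetime superconformal algebra has SU(2) levels $Q_1k_\pm$ and central charge $c=6kQ_1$ \cite{EFGT}.

We label the three factors by $a=0,\pm$ and treat SL(2,$\R$) as an SU(2) model at negative level. Thus we set $\kappa_0=-k$ and $\kappa_\pm=k_\pm$, and drop the label $a$ when discussing a single factor. Each factor has bosonic currents at level $K=\kappa-2$ and three decoupled fermions,
\begin{gather}
J^3(z)J^3(0)\sim\frac{K}{2z^2}\,,\quad J^3(z)J^\pm(0)\sim\pm\frac{J^\pm}{z}\,,\quad J^+(z)J^-(0)\sim\frac K{z^2}+\frac{2J^3}{z}\,,\\
\chi^+(z)\chi^-(0)\sim\frac1z\,,\qquad \chi^3(z)\chi^3(0)\sim\frac1z\,.
\end{gather}
The bilinears $\hat J^3=\chi^+\chi^-$, $\hat J^+=\sqrt2\,\chi^3\chi^+$ and $\hat J^-=\sqrt2\,\chi^-\chi^3$ are currents at level two. The supercurrent is $i\lambda\partial Y+\sum_aG_a$, with
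\begin{equation}
G=\kappa^{-1/2}\left[\chi^+J^-+\chi^-J^++\sqrt2\,\chi^3\,(J^3+\hat J^3)\right]. \label{G}
\end{equation}
For $a=0$ we have $(J^3,J^+,J^-)=(-j^3,-j^-,j^+)$ in terms of the usual SL(2,$\R$) currents at level $k+2$. The total spin in this factor is then minus the spacetime weight $h$.

Conjugating a highest-weight operator by $e^{u(J_0^-+\hat J_0^-)}$ introduces a variable $u$, which is the boundary position for $a=0$ and the isospin coordinate for $a=\pm$. We always place three operators at $z_i=u_i=0,1,\infty$. Their correlator is then a matrix element $\bra3O_2(1,1)\ket1$, which factorizes over the bosons and fermions of each factor.

\subsection{Short string spectrum and vertex operators: the NS sector}

Let $\ket{l,\w}$ be the image of a highest-weight primary of spin $l$ under $\w\geq0$ units of spectral flow. It has $J^3_0=l+K\w/2$, and
\begin{equation}
J^+_{m\geq-\w}\ket{l,\w}=J^3_{m>0}\ket{l,\w}=J^-_{m>\w}\ket{l,\w}=0\,. \label{ann}
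\end{equation}
For $a=0$, $l=-j$ and this is the flowed lowest-weight state of the discrete series $\mathcal D_j^+$. Its fermionic counterpart is $\ket f=\chi^+_{1/2-f}\cdots\chi^+_{-1/2}\ket0$. For $\sigma=\pm1$ we define
\begin{equation}
\phi^\sigma=\ket{l,\w}\otimes\ket f\,,\qquad f=\w+\frac{1+\sigma}2\,,\qquad \nu=2l+1+\kappa\w\,.
\end{equation}
By \eqref{G} and \eqref{ann}, $\phi^\sigma$ is annihilated by $G_{r\geq1/2}$. Its total spin and worldsheet weight are
\begin{equation}
L=\frac{\nu+\sigma}2\,,\qquad \Delta=\frac{\nu^2-1}{4\kappa}+\frac{1+\sigma(2\w+1)}4\,. \label{weights}
\end{equation}

BPS states are labelled by a positive integer $n\notin k\Z\cup k_+\Z\cup k_-\Z$, through
\begin{equation}
\nu_\pm=-\nu_0=n\,,\qquad \w_a=\lfloor n/k_a\rfloor\,.
\end{equation}
This choice gives $0\leq l_\pm\leq(k_\pm-2)/2$ and $1/2<j<(k+1)/2$, as required \cite{MO1}. By \eqref{crit},
\begin{equation}
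\eta\equiv\w_0-\w_+-\w_-\in\{0,1\}\,. \label{carry}
\end{equation}
The NS vertex operator in the $(-1)$ picture is
\begin{equation}
\mathcal V_n=e^{-\varphi}\,\phi_0^{-\sigma}\,\phi_+^{\sigma}\,\phi_-^{\sigma}\,,\qquad \sigma=2\eta-1\,. \label{V}
\end{equation}
The terms in $1/\kappa_a$ cancel in the sum of the weights \eqref{weights}, and the remaining ones add up to $1/2$. The fermion number $f_0+f_++f_-$ is odd, so $\mathcal V_n$ is physical. It has $h=L_+=L_-=(n+\sigma)/2$, and therefore saturates the BPS bound $h\geq kL_+/k_++kL_-/k_-$.

\subsection{The R sector}

The Ramond ground states annihilated by the three zero modes $\chi^+_{a,0}$ form a four-component spinor $\ket\theta$. It is acted on by $\gamma_a=\sqrt2\chi^3_{a,0}$ and $\gamma_\lambda=\sqrt2\lambda_0$. The operator $\mathcal Y_n$ in the $(-1/2)$ picture corresponds to
\begin{equation}
e^{-\varphi/2}\,\bigotimes_a\ket{l_a,\w_a}\otimes\prod_a\left(\chi^+_{a,-\w_a}\cdots\chi^+_{a,-1}\right)\ket\theta\,.
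\end{equation}
Its matter part has weight $5/8$ and is annihilated by $G_{r>0}$. It has $h=L_+=L_-=n/2$, so we assign $\sigma=0$ to Ramond operators. The $G_0$ constraint is
\begin{equation}
\sum_aP^a\gamma_a\ket\theta=0\,,\qquad P^\pm=\kappa_\pm^{-1/2}\,,\quad P^0=-\kappa_0^{-1/2}\,. \label{dirac}
\end{equation}
The vector $P$ is null and independent of $n$. There is one solution of each chirality, and the GSO projection keeps one of them.

A closed string operator $O$ is specified by $n$ and by a choice of $\mathcal V_n$ or $\mathcal Y_n$ for the left- and right-movers. We denote its spins by
\begin{equation}
L=\frac{n+\sigma}2\,,\qquad \bar L=\frac{n+\bar\sigma}2\,.
\end{equation}
These are the BPS short strings of \cite{EGL} in a uniform notation, and we rely on that work for the statement that there are no others. The excluded values of $n$ lie at the threshold of the continuum or outside the range of SU(2) spins, like the missing chiral primaries of the T$^4$ background.

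\subsection{Picture changing}

The $(0)$ picture version of $\mathcal V_n$ is obtained by acting with $\sum_aG_{a,-1/2}$. Using \eqref{ann}, only two terms of \eqref{G} survive in each factor,
\begin{equation}
G_{-1/2}\phi^\sigma=\kappa^{-1/2}\left(\chi^{-\sigma}_{\sigma(\w+1/2)}J^\sigma_{-\sigma f}+\sqrt2\,L\,\chi^3_{-1/2}\right)\phi^\sigma\,.
\end{equation}
The first fermion turns $\phi^\sigma$ into $\phi^{-\sigma}$, while $\sqrt2\,\chi^3_{-1/2}\phi^\sigma=\sigma\hat J^\sigma_{-\sigma f}\phi^{-\sigma}$. Hence, as in \cite{GPR,IKT},
\begin{equation}
G_{-1/2}\phi^\sigma=\kappa^{-1/2}\left(J^\sigma_{-\sigma f}+\sigma L\,\hat J^\sigma_{-\sigma f}\right)\phi^{-\sigma}\,. \label{pc}
\end{equation}

\section{Spectrally-flowed primary correlators}
\label{sec:primary}

In this section we work in a single factor. We collect the labels of the three operators into vectors $\vn$, $\vnu$, $\vw$, $\vs$, and write $\Omega=\w_1+\w_2+\w_3$ and $\one=(1,1,1)$.

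The point $\vnu/\kappa=\vn/k_a$ lies inside the unit cube with corners $v=\vw+(\one+\ve)/2$, where $\ve\in\{\pm1\}^3$. The four corners with even coordinate sum span a tetrahedron $T(\vw)$. We denote its barycentric coordinates by $\beta_v$, and attach an exponent $p_v$ to each vertex:
\begin{equation}
\beta_v(\vx)=1+\tfrac12\,\ve\cdot(\vx-v)\,,\qquad p_v=\kappa\,\beta_v(\vnu/\kappa)-\tfrac12\,. \label{beta}
\end{equation}
Explicitly, up to permutations,
\begin{equation}
\begin{aligned}
\Omega\text{ even}:&\quad p_{\vw}=K-l_1-l_2-l_3\,,&&p_{\vw+(1,1,0)}=l_1+l_2-l_3\,,\\
\Omega\text{ odd}:&\quad p_{\vw+\one}=l_1+l_2+l_3-\tfrac K2\,,&&p_{\vw+(1,0,0)}=\tfrac K2+l_1-l_2-l_3\,.
\end{aligned}\label{pv}
\end{equation}
In both cases
\begin{equation}
\sum_vp_v=K\,,\qquad \sum_{v:\,v_i=\w_i+1}p_v=2l_i\,. \label{sums}
\end{equation}
We also set $s_0(v)=(v_1+v_2+v_3)/2$ and $s_i(v)=s_0(v)-v_i$, and define
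\begin{equation}
P_v=\frac{H(s_0)H(s_1)H(s_2)H(s_3)}{H(v_1)H(v_2)H(v_3)}\,,\qquad H(m)=\prod_{q=0}^{m-1}q!\,, \label{P}
\end{equation}
with $P_v=0$ if some $s_i<0$. We call $\vw$ \emph{regular} if $\w_i\leq\w_j+\w_k$ for all orderings. Each $s_i$ takes two consecutive values on the vertices of $T(\vw)$, and all four $P_v$ are non-zero exactly when $\vw$ is regular. We assume regularity until Section \ref{sec:edge}.

Finally, for $\kappa>0$, $\w_i=\lfloor n_i/\kappa\rfloor$ and $r_i=n_i-\kappa\w_i$, we define
\begin{equation}
D_\kappa(\vn)=\sqrt{E_\kappa(2)}\;\frac{\prod_vE_\kappa\big(\kappa\beta_v(\vn/\kappa)+\frac12\big)}{\prod_{i=1}^3\sqrt{E_\kappa(r_i)E_\kappa(r_i+1)}}\,. \label{D}
\end{equation}
Here $E_\kappa$ is the rescaled upsilon function \eqref{E}. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, it obeys
\begin{equation}
E_\kappa(1)=1\,,\qquad E_\kappa(x+1)=\gamma(x/\kappa)E_\kappa(x)\,,\qquad E_\kappa(\kappa+1-x)=E_\kappa(x)\,. \label{Eprop}
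\end{equation}

\subsection{SL$(2,\R)$ sector and the $y$-basis}

The $y$-basis operator $V(y)$ corresponds to the state $e^{yJ^-_\w}\ket{l,\w}$. Its three-point function was proposed in \cite{DE} and proved in \cite{IK,BIK}. In our notation it reads
\begin{equation}
\langle V_1(y_1)V_2(y_2)V_3(y_3)\rangle=C_{\vw}(j_1,j_2,j_3)\prod_v|X_v(y_1,y_2,y_3)|^{2p_v}\,. \label{DE}
\end{equation}
The $X_v$ are polynomials that do not depend on $k$ or $j_i$, with $X_v(0)=\pm P_v$. The $y$-dependence is fixed by the current algebra Ward identities. For even $\Omega$, $C_{\vw}$ is the unflowed structure constant $C(j_1,j_2,j_3)$. For odd $\Omega$ it is $\sqrt{B(j_1)/B(\tilde\jmath_1)}\,C(\tilde\jmath_1,j_2,j_3)$, where $\tilde\jmath=(k+2)/2-j$ and $B(j)$ is the two-point coefficient.

We divide each operator by $\sqrt{B(j)}$. Appendix \ref{app:sc} shows that $C_{\vw}$ then becomes $1/D_k(\vn)$, times a constant that depends on neither the spins nor the flows. Dropping this constant,
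\begin{equation}
\langle V_1V_2V_3\rangle=\frac1{D_k(\vn)}\prod_vP_v^{2p_v}\,. \label{sl2}
\end{equation}

As usual, we regard SL(2,$\R$) correlators as meromorphic functions of the $j_i$, continued from generic values. The other factors are evaluated at their physical values. In particular, we assign the value zero to an amplitude in which an SU(2) or fermionic factor vanishes, even if \eqref{sl2} has a pole there.

\subsection{SU$(2)$ and fermionic sectors}
\label{sec:su2}

The SU(2) analogue of \eqref{DE} was given in \cite{IKT}. We rederive the part we need in a way that keeps track of signs and also covers current insertions.

At level one, let $\ket v$ be the pure exponential of the free boson with spin $v/2$. Then
\begin{equation}
J^+_{-v-1}\ket v=\ket{v+2}\,,\qquad J^-_{v-1}\ket v=\ket{v-2}\,, \label{lev1}
\end{equation}
and all higher modes annihilate $\ket v$. In the chiral three-point block $M(v)$ of three such states, charge conservation selects the term with $s_3$ lowering operators acting on the second one. Including the cocycle,
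\begin{align}
M(v)&=\frac{(-1)^{v_2\lfloor v_1/2\rfloor}}{s_3!}\oint_1\prod_{\alpha=1}^{s_3}\frac{dt_\alpha}{2\pi i}\,t_\alpha^{-v_1}(t_\alpha-1)^{-v_2}\prod_{\alpha<\beta}(t_\alpha-t_\beta)^2\nonumber\\
&=(-1)^{v_2\lfloor v_1/2\rfloor}\det_{0\leq\alpha,\beta<s_3}\binom{-v_1}{v_2-1-\alpha-\beta}\,.
\end{align}
After reversing the order of the columns, this is the Jacobi--Trudi determinant for a rectangular Schur function in $v_1$ variables, all equal to one. It counts plane partitions in an $s_1\times s_2\times s_3$ box, and MacMahon's formula \cite{Stanley} gives
\begin{equation}
M(v)=(-1)^{v_2\lfloor v_1/2\rfloor+s_3(v_2-1)+s_3(s_3-1)/2}\,P_v\,. \label{M}
\end{equation}
Level-one correlators of these states also appear in the tensionless string \cite{GN}.

At level $K$, the state $\ket{l,\w}$ belongs to the integrable module of spin $l$ for even $\w$, and of spin $K/2-l$ for odd $\w$. By \eqref{pv}, the fusion rules for these modules state precisely that all $p_v$ are non-negative integers. Equivalently,
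\begin{equation}
n_1+n_2+n_3\ \text{is odd},\qquad \vn/\kappa\ \text{lies in the interior of}\ T(\vw)\,. \label{fusion}
\end{equation}
When this holds we can decompose the coupling into elementary ones, an idea familiar from \cite{CMW,RW}. Realize $\ket{l,\w}$ in $K$ copies of the level-one theory as $\ket{\w+1}^{\otimes2l}\otimes\ket\w^{\otimes(K-2l)}$. By \eqref{sums}, we can arrange for $p_v$ of the copies to carry the triple of states $v$. The product of the level-one blocks is a level-$K$ block. On the flowed states it takes the value $\prod_vM(v)^{p_v}$. On the affine primaries of the same modules, each $v_i$ is replaced by $v_i$ mod $2$ and it takes the value $\pm1$. The space of blocks is one-dimensional, and the structure constant of the primaries is $D_\kappa(\vn)$ (Appendix \ref{app:sc}). Including the right-movers, the three-point function is therefore
\begin{equation}
D_{k_\pm}(\vn)\prod_vP_v^{2p_v}\,. \label{su2}
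\end{equation}

The fermions of all three factors are covered by the case $K=2$. Write $f=\vw+(\one+\vs)/2$, so that $f_i$ is a half-integer for a Ramond operator. There are two cases.
\begin{itemize}
\item For three NS states the correlator vanishes unless $f$ has even coordinate sum. Both level-one copies then sit at the vertex $f$, and the correlator is $\pm P_f^2$.
\item For Ramond states at $0$ and $\infty$, the two copies sit at the two vertices $v,v'$ with second coordinate $f_2$. By Wick's theorem, the operator left acting on the spinors is $\gamma_a^{\,\w_1+f_2+\w_3}$. Its coefficient is a phase for the affine primaries, as one sees from $\chi(u)=\chi^+-\sqrt2u\chi^3-u^2\chi^-$. For the flowed states it is thus $P_vP_{v'}$, up to a phase.
\end{itemize}
Since $2\beta_v(f)=(1+\ve\cdot\vs)/2$, the numerical factor in both cases is
\begin{equation}
\prod_vP_v^{2\beta_v(f)}\,. \label{ferm}
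\end{equation}
It combines with the chiral half of \eqref{sl2} or \eqref{su2} through the identity
\begin{equation}
p_v+2\beta_v(f)=\kappa\,\beta_v\big((\vnu+\vs)/\kappa\big)\,.
\end{equation}
For BPS operators, $\vnu+\vs$ equals $2\vL$ on the spheres and $-2\vL$ in AdS$_3$. The combined chiral factor is therefore $\Pi_{k_\pm}(\vL)$ for the spheres and $1/\Pi_k(\vL)$ for AdS$_3$, where
\begin{equation}
\Pi_\kappa(\vL)=\prod_{v}P_v^{\,\kappa\beta_v(2\vL/\kappa)}\,. \label{Pi}
\end{equation}
As in \eqref{D}, the product runs over the vertices of $T(\lfloor\vn/\kappa\rfloor)$.

\section{BPS three-point functions}
\label{sec:bps}

\subsection{Spectrally-flowed correlators involving current insertions}
\label{sec:current}

We first evaluate $\langle(G_{-1/2}\phi^{\sigma_1})\,\phi^{\sigma_2}\phi^{\sigma_3}\rangle$ in a single factor. It vanishes unless $f$ has odd coordinate sum. In that case the vertices of $T(\vw)$ are the opposite corner $\bar f$ and the three neighbours $f^{(i)}$, obtained by flipping $\sigma_i$.

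Define the level-one ratios $t^\pm(v)=M(v_1\pm2,v_2,v_3)/M(v)$. By \eqref{lev1}, the mode $J^{\sigma_1}_{-\sigma_1f_1}$ in \eqref{pc} acts only on the copies at $f^{(1)}$ and $\bar f$. For SU(2), its insertion therefore multiplies the bosonic correlator by
\begin{equation}
p_{f^{(1)}}\,t(f^{(1)})+p_{\bar f}\,t(\bar f)\,,\qquad t\equiv t^{\sigma_1}\,. \label{ratio}
\end{equation}

The same formula holds for SL(2,$\R$). For $\sigma_1=-1$ the insertion is $\partial_{y_1}$ acting on \eqref{DE}, or a global generator if $\w_1=0$. For $\sigma_1=+1$ we use the series identification, following \cite{IKT}. It exhibits $\ket{l_1,\w_1}$ as the $y_1\to\infty$ end of a multiplet with flow $\w_1+1$, on which the inserted mode acts as a first-order differential operator. In either case, \eqref{DE} shows that the ratio is affine-linear in the level and the spins, with coefficients that depend only on $\vw$. It follows from Ward identities that hold at any level, so the coefficients are those in \eqref{ratio}.

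The fermionic state $\phi^{-\sigma_1}$ has both of its copies at $f^{(1)}$, so inserting $\hat J$ gives $2t(f^{(1)})$. Altogether, the correlator is the bosonic primary correlator multiplied by $\pm\kappa^{-1/2}P_{f^{(1)}}^2\,\mathcal B$, with
\begin{equation}
\mathcal B=\big(p_{f^{(1)}}+2\sigma_1L_1\big)\,t(f^{(1)})+p_{\bar f}\,t(\bar f)\,.
\end{equation}
Introduce
\begin{equation}
\Lambda=\frac{\vs\cdot\vnu+1}2\,,\qquad \mu=\frac{\vs\cdot f-1}2\,,\qquad \varrho=\frac{P_{f^{(2)}}P_{f^{(3)}}}{P_{f^{(1)}}P_{\bar f}}\,.
\end{equation}
Equations \eqref{sums} and \eqref{beta} give, respectively,
\begin{equation}
p_{f^{(1)}}+2\sigma_1L_1=\sigma_1\kappa f_1-p_{\bar f}\,,\qquad p_{\bar f}=\kappa\mu-\Lambda\,.
\end{equation}
In Appendix \ref{app:t} we show that
\begin{equation}
t(f^{(1)})-t(\bar f)=\pm\varrho\,,\qquad \sigma_1f_1\,t(f^{(1)})=\mu\,\big[t(f^{(1)})-t(\bar f)\big]\,. \label{tid}
\end{equation}
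The terms proportional to $\kappa$ in $\mathcal B$ thus cancel, leaving $\mathcal B=\pm\varrho\Lambda$. Moreover, $2\beta_v(f)$ equals $1$ at the three neighbours and $-1$ at $\bar f$, so $\varrho P_{f^{(1)}}^2$ is again the product \eqref{ferm}. We conclude that
\begin{equation}
\big\langle(G_{-1/2}\phi^{\sigma_1})\,\phi^{\sigma_2}\phi^{\sigma_3}\big\rangle=\pm\,\frac{\vs\cdot\vnu+1}{2\sqrt\kappa}\,\prod_vP_v^{2\beta_v(f)}\times\langle\text{bosonic primaries}\rangle\,. \label{odd}
\end{equation}
This is symmetric in the three operators, as it must be for the amplitude not to depend on which one is picture-changed.

\subsection{NS-NS-NS three-point functions}

Let $\pi_a$ be the parity of $\sum_if_{a,i}$. From \eqref{V},
\begin{equation}
\pi_+-\pi_-\equiv\Omega_+-\Omega_-\,,\qquad \pi_0-\pi_\pm\equiv\Omega_0-\Omega_\pm+1\pmod2\,. \label{par}
\end{equation}
The GSO projection makes $\pi_0+\pi_++\pi_-$ odd. The single supercurrent changes the parity of only one factor, so the amplitude vanishes when all three $\pi_a$ are odd. Otherwise exactly one is odd, and we denote the corresponding factor by $*$. This factor contributes \eqref{odd}, and the other two contribute \eqref{ferm}.

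In the AdS$_3$ factor both $\vs$ and $\vnu$ are reversed, so $\Lambda=(\vs\cdot\vn+1)/2$ whichever factor is singled out. Apart from the functions $D_\kappa$, the chiral amplitude is therefore
\begin{equation}
\frac{A}{\sqrt{k_*}}\,\frac{\Pi_{k_+}(\vL)\,\Pi_{k_-}(\vL)}{\Pi_k(\vL)}\,,\qquad A=\frac{|\vs\cdot\vn+1|}2\,. \label{chiral}
\end{equation}
By \eqref{par}, $*=0$ if $\Omega_0\equiv\Omega_+\equiv\Omega_-$, while $*=\pm$ if $\Omega_0\equiv\Omega_\pm\not\equiv\Omega_\mp$. In the remaining case the amplitude vanishes. Using \eqref{crit}, all four cases are summarized by replacing $k/k_*$ with
\begin{equation}
\Xi=\frac k{k_+}\,\frac{1+(-1)^{\Omega_0+\Omega_+}}2+\frac k{k_-}\,\frac{1+(-1)^{\Omega_0+\Omega_-}}2\,. \label{Xi}
\end{equation}

\subsection{R-R-NS correlators}

No picture changing is needed here. We take the second operator to be NS and let $\pi_a$ be the parity of $\w_{a,1}+f_{a,2}+\w_{a,3}$. These parities again satisfy \eqref{par}. By Section \ref{sec:su2}, the amplitude is the same product of $\Pi$'s as in \eqref{chiral}, multiplied by
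\begin{equation}
\bra{\theta_3}\prod_{a}\gamma_a^{\pi_a}\ket{\theta_1}\,. \label{spin}
\end{equation}

Write $\gamma_a=\tau_a\otimes\tau_x$ and $\gamma_\lambda=1\otimes\tau_y$, where the $\tau_a$ are the three Pauli matrices. Since $P$ is null, the matrix $P^a\tau_a$ is nilpotent of rank one. Hence $P^a\tau_a=\xi\tilde\xi$ for a column $\xi$ and a row $\tilde\xi$, with
\begin{equation}
\tilde\xi\xi=0\,,\qquad \tilde\xi\tau_a\xi=2P^a\,.
\end{equation}
By \eqref{dirac}, $\ket{\theta_1}$ and $\bra{\theta_3}$ are $\xi$ and $\tilde\xi$, tensored with states of definite chirality. The GSO projection correlates these chiralities with $\sum_a\pi_a$, so that the second tensor factor gives a phase.

If the three parities are equal, $\prod_a\tau_a^{\pi_a}$ is a multiple of the identity and \eqref{spin} vanishes. Otherwise it is $\tau_*$ up to a phase, where $*$ is the factor whose parity differs from the other two. Then \eqref{spin} is proportional to $|P^*|=k_*^{-1/2}$. We normalize the spinor of $\mathcal Y_n$ with a factor $\sqrt{n/2}$. The chiral amplitude is then \eqref{chiral}, with the same $k_*$ and the same vanishing condition, but with
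\begin{equation}
A=\sqrt{n_{\rm R}\,n_{\rm R}'}\,, \label{AR}
\end{equation}
where $n_{\rm R}$ and $n_{\rm R}'$ label the two Ramond operators.

\subsection{Edge cases}
\label{sec:edge}

We now show that irregular flows do not contribute. We may assume \eqref{fusion} for both spheres, since the amplitude vanishes otherwise. The vanishing for $\Xi=0$ did not use regularity, so we may also assume $\Xi\neq0$.

Suppose first that $n_i<n_j+n_k$ for all orderings. Then $s_i(\vn/k_\pm)>0$ at an interior point of $T(\vw_\pm)$. As $s_i$ takes consecutive integer values on the vertices, both $\vw_\pm$ are regular. By \eqref{carry}, the inequality $\w_{0,3}>\w_{0,1}+\w_{0,2}$ would require $\boldsymbol\eta=(0,0,1)$ and $\w_{\pm,3}=\w_{\pm,1}+\w_{\pm,2}$. This makes $\Omega_\pm$ even and $\Omega_0$ odd, so $\Xi=0$. Hence $\vw_0$ is regular too.

Suppose instead that $n_3>n_1+n_2$. The same argument gives $\w_{\pm,3}\geq\w_{\pm,1}+\w_{\pm,2}+1$, and thus
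\begin{equation}
\w_{0,3}-\w_{0,1}-\w_{0,2}\geq2+\eta_3-\eta_1-\eta_2\,.
\end{equation}
If the left-hand side is zero, then $\Omega_\pm$ are odd and $\Omega_0$ is even, so again $\Xi=0$. If it is at least two, the SL(2,$\R$) correlator vanishes by the selection rule of \cite{MO3}. If it equals one, \eqref{DE} still applies, but the polynomial $X_v$ with $v=\vw+(0,0,1)$ is a multiple of $y_3$ \cite{DE,BIK}. The correlator is then $y_3^{p_v}$ times a power series. For generic spins it contains no integer powers of $y_3$, so it vanishes for the discrete states. Picture-changing the third operator either differentiates in $y_3$ or raises $\w_{0,3}$, and does not alter these conclusions.

\subsection{Normalized correlators}

Combining both chiralities, the sphere amplitude has modulus
\begin{equation}
\mathfrak g\,\frac\Xi k\,A\bar A\;\frac{\mathcal G_{k_+}\mathcal G_{k_-}}{|\mathcal G_k|}\,,\qquad \mathcal G_\kappa=D_\kappa(\vn)\,\Pi_\kappa(\vL)\,\Pi_\kappa(\bar{\vL})\,, \label{amp}
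\end{equation}
where $\mathfrak g$ is independent of the operators. We fix the spacetime two-point functions through a Ward identity, as in \cite{MO3,IKT22}.

The spacetime SU(2)$_+$ current is a multiple $\alpha\mathcal J$ of the $n=1$ operator with left-moving part $e^{-\varphi}\phi_0^-\phi_+^+\phi_-^-$ and right-moving part $\bar{\mathcal V}_1$ \cite{KS}. The single-factor formulas above apply to $\langle\mathcal JOO\rangle$. The flows are $(0,\w_a,\w_a)$, for which all $P_v=1$, and \eqref{Eprop} gives $D_\kappa(1,n,n)=1$.

For the left-movers $*=+$. The amplitude is $|\sigma n+1|/\sqrt{k_+}$ in the NS sector and $n/\sqrt{k_+}$ in the R sector, which is $2L/\sqrt{k_+}$ in both cases. For the right-movers $*=0$, and the amplitude is $n/\sqrt k$ in both sectors. The Ward identity $\langle\alpha\mathcal JOO\rangle=2L\langle OO\rangle$ therefore gives
\begin{equation}
\langle OO\rangle=Z\,n\,,\qquad Z=\frac{\alpha\,\mathfrak g}{\sqrt{kk_+}}\,.
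\end{equation}
If $L=0$ we use the antiholomorphic current. For the neutral operator $\mathcal V_1\bar{\mathcal V}_1$ we adopt the same normalization. The factor $n$ agrees with the known short-string result \cite{MO3,GPR,IKT22}.

The computation also applies to $O=\mathcal J$. The two-point function of the current is its level, so $\alpha^2Z=Q_1k_+$. Eliminating $\alpha$ gives $\mathfrak g=Z^{3/2}\sqrt{k/Q_1}$.

We can now state the result. The three-point function of unit-normalized BPS operators vanishes unless the following conditions hold:
\begin{enumerate}
\item[(i)] in each chirality, either none or two of the operators are Ramond;
\item[(ii)] $n_1+n_2+n_3$ is odd, and $n_i<n_j+n_k$ for all orderings;
\item[(iii)] $\vn/k_+$ and $\vn/k_-$ lie in the interiors of $T(\vw_+)$ and $T(\vw_-)$;
\item[(iv)] $\Omega_0$ has the same parity as at least one of $\Omega_+$ and $\Omega_-$.
\end{enumerate}
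When they hold, the structure constant is
\begin{equation}
\boxed{\;|C_{123}|=\sqrt{\frac6c}\;\,\Xi\;\frac{A\,\bar A}{\sqrt{n_1n_2n_3}}\;\frac{\mathcal G_{k_+}\,\mathcal G_{k_-}}{|\mathcal G_k|}\;} \label{main}
\end{equation}
Here $A=|\vs\cdot\vn+1|/2$ for NS-NS-NS, $A=\sqrt{n_{\rm R}n_{\rm R}'}$ for R-R-NS, and $\bar A$ is the right-moving analogue. The factor $\Xi$ is given in \eqref{Xi}, and $\mathcal G_\kappa$ in \eqref{amp}, \eqref{D} and \eqref{Pi}.

The three flows can all differ. For instance, $(k_+,k_-)=(3,4)$ and $\vn=(5,5,7)$ satisfy (ii)--(iv), with $\vw_0=(2,2,4)$, $\vw_+=(1,1,2)$, $\vw_-=(1,1,1)$ and $\Xi=4/7$.

\subsection{Recovering the T$^4$ chiral ring}

Take $k_-\to\infty$ at fixed $k_+=n_5$ and fixed $n_i$. For large $k_-$ we have $\w_-=0$, $\w_0=\w_+$ and $\eta=0$. Then $\Xi\to1$, $\mathcal G_{k_+}/\mathcal G_k\to1$ and $\Pi_{k_-}=1$. With $d_0=(n_1+n_2+n_3)/2$ and $d_i=d_0-n_i$, the remaining factor $D_{k_-}$ tends to
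\begin{equation}
D_\infty(\vn)=\frac{\prod_{i=1}^3(n_i-1)!\,\sqrt{n_i}}{\prod_{m=0}^3(d_m-\frac12)!}\,.
\end{equation}
This is the triple overlap of normalized harmonics on the decompactifying sphere. Removing it, and setting $N=n_5Q_1$, we obtain
\begin{equation}
\frac{|C_{123}|}{D_\infty(\vn)}\longrightarrow\frac1{\sqrt N}\,\frac{A\,\bar A}{\sqrt{n_1n_2n_3}}\,. \label{T4}
\end{equation}

The operators $\mathcal V_n$ have $\sigma=-1$ and become the chiral primaries polarized along AdS$_3$. Those polarized along S$^3$ come from $e^{-\varphi}\phi_0^-\phi_+^+\phi_-^-$, which by \eqref{weights} is physical whenever $\w_-=\eta=0$. The single-factor formulas apply to it as well. The second sphere then has even parity, and $*$ is $0$ or $+$. In the limit we again find \eqref{T4}, now with $\sigma=+1$ for this operator.

In terms of $h_i=(n_i+1)/2$, the NS-NS-NS factor $A$ for $\vs=(-,-,-)$, $(+,-,-)$, $(+,+,-)$ and $(+,+,+)$ is, respectively,
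\begin{equation}
h_1+h_2+h_3-2\,,\quad |1+h_1-h_2-h_3|\,,\quad h_1+h_2-h_3\,,\quad h_1+h_2+h_3-1\,.
\end{equation}
Together with \eqref{AR}, these are the structure constants of \cite{IKT}, including the factor $1/\sqrt N$.

\subsection{$\alpha'$ corrections and poles}

If all $n_i<k$, there is no spectral flow, so $\Xi=1$ and all $\Pi_\kappa=1$. By \eqref{Eprop}, the last factor of \eqref{main} becomes the finite product
\begin{equation}
\mathcal D(\vn)=\sqrt{g(1)}\;\frac{\prod_{m=0}^3F(d_m-\frac12)}{\prod_{i=1}^3\sqrt{F(n_i-1)F(n_i)}}\,,\qquad F(m)=\prod_{s=1}^mg(s)\,,
\end{equation}
where $g$ has the Virasoro--Shapiro form. For $s<k$,
\begin{equation}
g(s)=\frac{\gamma(s/k_+)\gamma(s/k_-)}{\gamma(s/k)}=\frac{k_+k_-}{k\,s}\exp\sum_{q=3,5,\dots}\frac{2\zeta(q)}q\,s^q\left(k^{-q}-k_+^{-q}-k_-^{-q}\right). \label{g}
\end{equation}
Using $k^{-3}-k_+^{-3}-k_-^{-3}=3/(kk_+k_-)$ and $\sum_{s\leq m}s^3=m^2(m+1)^2/4$, we find, with $b_i=n_i^2-1$,
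\begin{equation}
\mathcal D(\vn)=D_\infty(\vn)\left[1+\frac{3\,\zeta(3)}{8\,kk_+k_-}\Big(2\sum_{i<j}b_ib_j-\sum_ib_i^2\Big)+O(k^{-5})\right].
\end{equation}
The BPS couplings thus receive a correction at order $\alpha'^3$, which disappears in the T$^4$ limit.

Now consider the rescaling $(Q_1,k_+,k_-)\to(Q_1/m,mk_+,mk_-)$, which preserves the spacetime superconformal algebra. When $k_+$ divides $k_-$, both backgrounds were proposed in \cite{EGL} to lie on the moduli space of the same symmetric orbifold. For $k>4$ there are two single-string BPS multiplets with $L=\bar L=1$: the NS-NS one with $n=3$ and the R-R one with $n=2$. A basis-independent measure of their couplings is
\begin{equation}
\sum|C|^2=\frac6c\left[\frac{256}{27}\,\mathcal D(3,3,3)^2+4\,\mathcal D(2,2,3)^2\right],
\end{equation}
where
\begin{equation}
\mathcal D(3,3,3)=\frac{g(1)^{3/2}g(4)}{g(2)^2g(3)^{1/2}}\,,\qquad \mathcal D(2,2,3)=\frac{\sqrt{g(1)g(3)}}{g(2)}\,. \label{ex}
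\end{equation}
In the logarithms of these two expressions, the $q$-th term of \eqref{g} appears with the positive weights $\frac32+4^q-2^{q+1}-\frac12 3^q$ and $\frac12(1+3^q)-2^q$, and it scales as $m^{-q}$. The sum therefore decreases strictly with $m$ at fixed $c$. Hence either the two backgrounds are not on the same moduli space, or the single-particle BPS couplings vary along it.

This does not conflict with the protection of the chiral ring relations discussed in \cite{EGL}. For $n_3=n_1+n_2-1$ we have $\mathcal D=\sqrt{g(1)g(n_3)/g(n_1)g(n_2)}$, which can be absorbed into the normalization of the operators.

Finally, \eqref{main} has a pole when $D_k$ vanishes. This does occur: for $k_\pm=8$ we have $k=4$, and $\mathcal D(3,3,3)$ diverges through $g(4)$. It is the pole at $j_1+j_2+j_3=k+2$ attributed to worldsheet instantons in \cite{MO3}. For T$^4$ this point lies outside the SU(2) fusion rules, but here it does not.

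On the other hand, \emph{\eqref{main} is always finite if every integer in $k\Z$ is divisible by $k_+$}, and hence by $k_-$. This holds in particular for coprime $k_\pm$. To prove it, use (iv) to assume that $\Omega_0\equiv\Omega_+$. Then $T(\vw_0)$ is the translate of $T(\vw_+)$ by $e=\vw_-+\boldsymbol\eta$, and $e$ is a vertex of $T(\vw_-)$.

Let $v$ be a vertex of $T(\vw_0)$ and set $\delta=k\beta_v(\vn/k)$, so that $-k/2<\delta<k$. By Appendix \ref{app:sc}, a pole requires $\delta+\frac12$ to be a non-positive integer. From \eqref{beta}, $\delta-\ve\cdot\vn/2$ lies in $k\Z$. At a pole it is also an integer, and so lies in $k_+\Z$. Consequently $k_+\beta_{v-e}(\vn/k_+)\equiv\delta$ mod $k_+$, and (iii) forces it to equal $\delta+k_+$. Thus
\begin{equation}
\tfrac12\,\ve\cdot\left(\vn/k_--e\right)=\beta_v(\vn/k)-\beta_{v-e}(\vn/k_+)=\frac\delta{k_-}-1<-1\,.
\end{equation}
But the other vertices of $T(\vw_-)$ differ from $e$ by $\pm1$ in two coordinates. The left-hand side is therefore at least $-1$ whenever $\vn/k_-$ lies in $T(\vw_-)$, which contradicts (iii).

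\section{Discussion}
\label{sec:discussion}

We have obtained the selection rules and structure constants of the BPS short strings of \bgd, exactly in $\alpha'$ and for arbitrary spectral flow. The key step is \eqref{odd}, which evaluates the picture-changed correlator within a single supersymmetric WZW model. The cancellation found in \cite{DP,IKT} appears as the limit in which $\mathcal G_{k_+}/\mathcal G_k\to1$.

We have not matched \eqref{main} to a boundary computation, except in the T$^4$ limit. It is a prediction for the CFT at the pure NS-NS point, for example the sigma model on the moduli space of instantons on S$^3\times$S$^1$ \cite{Witten}. Our comparison of rescaled backgrounds shows that a test at the symmetric orbifold point cannot proceed as it does for T$^4$.

One question remains open even for T$^4$. We have assigned the value zero wherever an exact zero of a compact factor multiplies a pole of the AdS$_3$ factor. An example is $n_5=5$ and $\vn=(11,11,13)$, which violates \eqref{fusion} although the orbifold coupling is non-zero. Large but finite $k_-$ removes the pole in this example and leaves the zero, so it does not restore the orbifold value. Presumably one has to turn on R-R flux, and it would be interesting to see what this deformation does to the genuine poles found above.

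\appendix

\section{Some additional definitions and properties}
\label{app}

\subsection{Unflowed structure constants}
\label{app:sc}

For $b=\kappa^{-1/2}$, the entire function $\Upsilon_b$ satisfies $\Upsilon_b(x+b)=b^{1-2bx}\gamma(bx)\Upsilon_b(x)$ and $\Upsilon_b(b+b^{-1}-x)=\Upsilon_b(x)$. We define
\begin{equation}
E_\kappa(x)=\kappa^{\frac{(x-1)(\kappa-x)}{2\kappa}}\,\frac{\Upsilon_b(bx)}{\Upsilon_b(b)}\,, \label{E}
\end{equation}
from which \eqref{Eprop} follows. Its zeros are at $x=-m-m'\kappa$ and $x=\kappa+1+m+m'\kappa$, with $m,m'\in\Z_{\geq0}$. Inside the cube $-\frac12<\beta_v<1$, so only the zeros $x=-m$ can occur in \eqref{D}.

With $l=l_1+l_2+l_3$, the SU(2) structure constants are \cite{ZF}
\begin{equation}
\sqrt{\gamma(1/\kappa)}\;E_\kappa(l+2)\prod_{i=1}^3\frac{E_\kappa(l-2l_i+1)}{E_\kappa(2l_i+1)\sqrt{\gamma\big((2l_i+1)/\kappa\big)}}\,.
\end{equation}
Since $E_\kappa(l+2)=E_\kappa(K-l+1)$, this is \eqref{D} for $\vw=0$. The replacement $l_i\to K/2-l_i$ is $r_i\to\kappa-r_i$. It is a reflection of the cube, which exchanges the two inscribed tetrahedra and preserves $E_\kappa(r_i)E_\kappa(r_i+1)$. Hence \eqref{D} is the structure constant of the relevant modules for every $\vw$.

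For SL(2,$\R$), set $b^2=1/k$, $j=j_1+j_2+j_3$ and $r_i=2j_i-1$. Up to factors independent of the spins \cite{Teschner,DP},
\begin{equation}
C(j_1,j_2,j_3)\propto\frac{(\vartheta b^{2b^2})^{-j}}{\Upsilon_b(b(j-1))}\prod_{i=1}^3\frac{\Upsilon_b(br_i)}{\Upsilon_b(b(j-2j_i))}\,,\qquad B(j_i)\propto\frac{\vartheta^{-2j_i}}{\gamma(b^2r_i)}\,,
\end{equation}
where $\vartheta$ is a free parameter. The shift relation gives
\begin{equation}
\Upsilon_b(br)\sqrt{\gamma(b^2r)}=b^{b^2r-1/2}\sqrt{\Upsilon_b(br)\Upsilon_b(b(r+1))}\,,
\end{equation}
and therefore
\begin{equation}
\frac{C(j_1,j_2,j_3)}{\prod_i\sqrt{B(j_i)}}\propto\frac{\prod_{i=1}^3\sqrt{\Upsilon_b(br_i)\Upsilon_b(b(r_i+1))}}{\prod_{m=0}^3\Upsilon_b\big(b(\hat d_m+\frac12)\big)}\,,
\end{equation}
with $\hat d_0=(r_1+r_2+r_3)/2$ and $\hat d_i=\hat d_0-r_i$. Because $\sum_m\hat d_m=\sum_ir_i$ and $\sum_m\hat d_m^2=\sum_ir_i^2$, the powers of $k$ in \eqref{E} combine into a constant, and the right-hand side is proportional to $1/D_k$. For odd $\Omega$, the replacement $j_1\to\tilde\jmath_1$ is the reflection $r_1\to k-r_1$, so the same constant appears. This reciprocity between the two models goes back to \cite{DP,GK}.

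\subsection{Ratios of level-one blocks}
\label{app:t}

Lowering $v_1$ by two lowers $s_0$, $s_2$ and $s_3$ by one and raises $s_1$ by one. Equations \eqref{P} and \eqref{M} then give, with all $s_m$ evaluated at $v$,
\begin{equation}
t^-(v)=\frac{(-1)^{s_3}\,s_1!\,(v_1-1)!\,(v_1-2)!}{(s_0-1)!\,(s_2-1)!\,(s_3-1)!}\,,\qquad
t^+(v)=\frac{(-1)^{s_3+1}\,s_0!\,s_2!\,s_3!}{(s_1-1)!\,(v_1+1)!\,v_1!}\,. \label{t}
\end{equation}
The first formula holds for $v_1\geq2$. For $v_1=1$ the inserted mode is a global generator, and $t^-(v)=-s_3$.

From now on, let $s=(s_1,s_2,s_3)$ and $s_0$ refer to the vertex $\vw$ if $\Omega$ is even, and to $\vw+\one$ if $\Omega$ is odd. In these coordinates the other three vertices are $s+\hat e_i$ and $s-\hat e_i$, respectively, where the $\hat e_i$ are unit vectors. From \eqref{P} we find $\varrho=\rho^{\sigma_1}$, where
\begin{equation}
\rho=\frac{s_0!\,s_2!\,s_3!}{s_1!\,(\w_1!)^2}\quad(\Omega\text{ even})\,,\qquad
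\rho=\frac{(s_0-1)!\,(s_2-1)!\,(s_3-1)!}{(s_1-1)!\,(\w_1!)^2}\quad(\Omega\text{ odd})\,.
\end{equation}
For $f_1>0$, define $\hat t=(-1)^{s_3}f_1\,t/\varrho$. Substituting into \eqref{t} gives the following values.
\begin{equation*}
\begin{array}{c|c|cc|cc|cc}
\Omega&\vs&f^{(1)}&\bar f&\hat t(f^{(1)})&\hat t(\bar f)&\mu&\mu-\sigma_1f_1\\ \hline
\text{even}&+++&s+\hat e_1&s&-s_0-1&-s_1&s_0+1&s_1\\
&+--&s&s+\hat e_1&-s_1&-s_0-1&-s_1&-s_0-1\\
&-+-&s+\hat e_3&s+\hat e_2&-s_2&s_3&-s_2&s_3\\
&--+&s+\hat e_2&s+\hat e_3&s_3&-s_2&-s_3&s_2\\ \hline
\text{odd}&---&s-\hat e_1&s&s_0-1&s_1&1-s_0&-s_1\\
&-++&s&s-\hat e_1&s_1&s_0-1&s_1&s_0-1\\
&++-&s-\hat e_2&s-\hat e_3&-s_3&s_2&s_3&-s_2\\
&+-+&s-\hat e_3&s-\hat e_2&s_2&-s_3&s_2&-s_3
\end{array}
\end{equation*}
In every row $\big(\hat t(f^{(1)}),\hat t(\bar f)\big)=\pm(\mu,\mu-\sigma_1f_1)$, which implies \eqref{tid}.

If $f_1=0$, then $\w_1=0$ and $\sigma_1=-1$. Regularity forces $\w_2=\w_3$, so that $\sigma_2=-\sigma_3$, $\mu=0$ and $\varrho=1$. The two values of $t^-$ are $0$ and $-1$, and \eqref{tid} holds in this case as well.

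\begin{thebibliography}{99}

\bibitem{deBoer} J.~de Boer, J.~Manschot, K.~Papadodimas and E.~Verlinde, \emph{The chiral ring of AdS$_3$/CFT$_2$ and the attractor mechanism}, JHEP 03 (2009) 030 [arXiv:0809.0507].

\bibitem{Baggio} M.~Baggio, J.~de Boer and K.~Papadodimas, \emph{A non-renormalization theorem for chiral primary 3-point functions}, JHEP 07 (2012) 137 [arXiv:1203.1036].

\bibitem{Jevicki} A.~Jevicki, M.~Mihailescu and S.~Ramgoolam, \emph{Gravity from CFT on $S^N(X)$: symmetries and interactions}, Nucl. Phys. B 577 (2000) 47 [hep-th/9907144].

\bibitem{LM} O.~Lunin and S.~D.~Mathur, \emph{Three-point functions for $M^N/S_N$ orbifolds with $\mathcal N=4$ supersymmetry}, Commun. Math. Phys. 227 (2002) 385 [hep-th/0103169].

\bibitem{EFGT} S.~Elitzur, O.~Feinerman, A.~Giveon and D.~Tsabar, \emph{String theory on \bgd}, Phys. Lett. B 449 (1999) 180 [hep-th/9811245].

\bibitem{GMMS} S.~Gukov, E.~Martinec, G.~W.~Moore and A.~Strominger, \emph{The search for a holographic dual to \bgd}, hep-th/0403090.

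\bibitem{EGL} L.~Eberhardt, M.~R.~Gaberdiel and W.~Li, \emph{A holographic dual for string theory on \bgd}, arXiv:1707.02705.

\bibitem{Witten} E.~Witten, \emph{Instantons and the large $\mathcal N=4$ algebra}, arXiv:2407.20964.

\bibitem{DP} A.~Dabholkar and A.~Pakman, \emph{Exact chiral ring of AdS$_3$/CFT$_2$}, Adv. Theor. Math. Phys. 13 (2009) 409 [hep-th/0703022].

\bibitem{GK} M.~R.~Gaberdiel and I.~Kirsch, \emph{Worldsheet correlators in AdS$_3$/CFT$_2$}, JHEP 04 (2007) 050 [hep-th/0703001].

\bibitem{PS} A.~Pakman and A.~Sever, \emph{Exact $\mathcal N=4$ correlators of AdS$_3$/CFT$_2$}, arXiv:0704.3040.

\bibitem{GPR} G.~Giribet, A.~Pakman and L.~Rastelli, \emph{Spectral flow in AdS$_3$/CFT$_2$}, JHEP 06 (2008) 013 [arXiv:0712.3046].

\bibitem{CN} C.~A.~Cardona and C.~A.~N\'u\~nez, \emph{Three-point functions in superstring theory on \tor}, JHEP 06 (2009) 009 [arXiv:0903.2001].

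\bibitem{IKT22} S.~Iguri, N.~Kovensky and J.~H.~Toro, \emph{Spectral flow and string correlators in \tor}, JHEP 01 (2023) 161 [arXiv:2211.02521].

\bibitem{IKT} S.~Iguri, N.~Kovensky and J.~H.~Toro, \emph{Spectral flow and the exact AdS$_3$/CFT$_2$ chiral ring}, arXiv:2304.08361.

\bibitem{DE} A.~Dei and L.~Eberhardt, \emph{String correlators on AdS$_3$: three-point functions}, JHEP 08 (2021) 025 [arXiv:2105.12130].

\bibitem{IK} S.~Iguri and N.~Kovensky, \emph{On spectrally flowed local vertex operators in AdS$_3$}, SciPost Phys. 13 (2022) 115 [arXiv:2208.00978].

\bibitem{BIK} D.~Bufalini, S.~Iguri and N.~Kovensky, \emph{A proof for string three-point functions in AdS$_3$}, JHEP 02 (2023) 246 [arXiv:2212.05877].

\bibitem{Four} \emph{Superstring four-point functions in \tor}, arXiv:2510.15732.

\bibitem{MRS} N.~McStay, R.~Reid-Edwards and S.~Seet, \emph{Spectral flow in AdS$_3$ revisited}, arXiv:2611.06295.

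\bibitem{Pencils} S.~Iguri, N.~Kovensky and J.~H.~Toro, \emph{Solving spectral flow in AdS$_3$: from covering maps to pencils}, arXiv:2611.15070.

\bibitem{Lectures} N.~Kovensky, \emph{Lecture notes on strings in AdS$_3$ from the worldsheet and the AdS$_3$/CFT$_2$ duality}, arXiv:2601.06697.

\bibitem{EGGL} L.~Eberhardt, M.~R.~Gaberdiel, R.~Gopakumar and W.~Li, \emph{BPS spectrum on \bgd}, arXiv:1701.03552.

\bibitem{BOSST} M.~Baggio, O.~Ohlsson Sax, A.~Sfondrini, B.~Stefa\'nski and A.~Torrielli, \emph{Protected string spectrum in AdS$_3$/CFT$_2$ from worldsheet integrability}, arXiv:1701.03501.

\bibitem{MR} S.~Murthy and M.~Rangamani, \emph{Strings and near-extremal black holes in theories with large $\mathcal N=4$ superconformal symmetry}, JHEP 04 (2026) 142 [arXiv:2505.14380].

\bibitem{EG} L.~Eberhardt and M.~R.~Gaberdiel, \emph{Strings on \bgd}, arXiv:1904.01585.

\bibitem{GS} M.~R.~Gaberdiel and V.~Sriprachyakul, \emph{Tensionless strings on \bgd}, arXiv:2411.16848.

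\bibitem{ZF} A.~B.~Zamolodchikov and V.~A.~Fateev, \emph{Operator algebra and correlation functions in the two-dimensional Wess-Zumino SU(2)$\times$SU(2) chiral model}, Sov. J. Nucl. Phys. 43 (1986) 657.

\bibitem{Teschner} J.~Teschner, \emph{Operator product expansion and factorization in the $H_3^+$ WZNW model}, Nucl. Phys. B 571 (2000) 555 [hep-th/9906215].

\bibitem{MO1} J.~M.~Maldacena and H.~Ooguri, \emph{Strings in AdS$_3$ and the SL(2,$\R$) WZW model. Part 1: The spectrum}, J. Math. Phys. 42 (2001) 2929 [hep-th/0001053].

\bibitem{Stanley} R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press (1999), Sections 7.16 and 7.21.

\bibitem{GN} M.~R.~Gaberdiel and B.~Nairz, \emph{BPS correlators for AdS$_3$/CFT$_2$}, JHEP 09 (2022) 244 [arXiv:2207.03956].

\bibitem{CMW} C.~J.~Cummins, P.~Mathieu and M.~A.~Walton, \emph{Generating functions for WZNW fusion rules}, Phys. Lett. B 254 (1991) 386.

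\bibitem{RW} J.~Rasmussen and M.~A.~Walton, \emph{On the level-dependence of Wess-Zumino-Witten three-point functions}, hep-th/0105294.

\bibitem{MO3} J.~M.~Maldacena and H.~Ooguri, \emph{Strings in AdS$_3$ and the SL(2,$\R$) WZW model. Part 3: Correlation functions}, Phys. Rev. D 65 (2002) 106006 [hep-th/0111180].

\bibitem{KS} D.~Kutasov and N.~Seiberg, \emph{More comments on string theory on AdS$_3$}, JHEP 04 (1999) 008 [hep-th/9903219].

\end{thebibliography}

\end{document}
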